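\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Treewidth Lower Bound\\ for Shortcuttings of Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{shortcutting} of a tree with \emph{hop-diameter} $k$ realizes every distance of the tree by a path of at most $k$ edges. Le, Milenkovi\'c, Solomon, and Than \cite{LMST26} proved a lower bound on the treewidth $t$ of such a graph when the tree is an $n$-vertex path. Their bound is optimal for $k=O(\log\log n)$, and it gives $k\cdot t=\Omega((\log\log n)^2)$ for every $k$. They construct a clique minor by a double induction and analyze the resulting recurrence separately for small and for large $k$.

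We give a short, self-contained proof of the whole theorem that uses \textbf{neither minors nor recurrences}. An elimination order assigns a small set of \emph{hubs} to each vertex, and the hubs define $n$ pairwise disjoint random events. The bounds for even, odd, and large $k$ all follow because the probabilities of these events sum to at most one. For $k=\omega(\log\log n)$, the same argument improves the known bound.
\end{abstract}

\section{Introduction}

Let $T$ be a tree with positive edge lengths. A \emph{shortcutting} of $T$ is a graph $G$ on the same vertices, in which the length of an edge is the distance in $T$ between its ends. It has \emph{hop-diameter} at most $k$ if each distance in $T$ is attained in $G$ by a path with at most $k$ edges. The number of edges needed for a given hop-diameter is classical: it is governed by inverse Ackermann functions \cite{Yao82,Cha87,AS87,BTS94}. This note concerns the \emph{treewidth} that is needed.

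\paragraph{Shortcuttings of small treewidth.}
Filtser and Le \cite{FL22} showed that every $n$-vertex tree has a shortcutting whose hop-diameter $k$ and treewidth $t$ are both $O(\log\log n)$. They used it to embed planar metrics into graphs of treewidth $O(kt/\epsilon)$ with small additive distortion, and they asked whether $k\cdot t=o((\log\log n)^2)$ is achievable. Le, Milenkovi\'c, Solomon, and Than \cite{LMST26} showed that it is not, even for a path. They also determined the optimal treewidth, up to a constant factor, for $2\le k=O(\log\log n)$.

\paragraph{The known proof.}
The lower bound in \cite{LMST26} cuts the path into $\ell$ blocks. Either contracting the blocks saves two hops, or one block yields a clique minor that can be extended by a new branch set. This gives the recurrence
\[
W_k(n)\ge\min\bigl(W_{k-2}(\ell),\,W_k(n/(2\ell))+1\bigr)
\]
for the size of the minor. The case $k=2$ is treated separately. The recurrence is then solved by two inductions, one for each range of $k$, each with its own choice of $\ell$ and its own Taylor estimate. Odd $k$ requires a further choice of $\ell$, and the arXiv version leaves that case as analogous. We know of no other proof.

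\subsection{Our contribution}

We prove the lower bound by a direct counting argument. Throughout, $\log$ has base $2$ and all implied constants are absolute.

\begin{restatable}[Cf.\ Theorem 1.1 in \cite{LMST26}]{theorem}{twLB}\label{thm:main}
Let $n\ge3$, and let $G$ be a shortcutting of an $n$-vertex path with hop-diameter at most $k$ and treewidth $t$.
\begin{itemize}
\item If $2\le k\le 2\ln\log n$, then $t=\Omega(k\log^{2/k}n)$ when $k$ is even, and $t=\Omega\bigl(k(\frac{\log n}{\log\log n})^{2/(k-1)}\bigr)$ when $k$ is odd.
\item For every $k\ge1$, we have $t=\Omega((\log\log n)^2/k)$.
\end{itemize}
\end{restatable}

In \cite{LMST26}, the first item is stated for $k\le\frac{2}{\ln(2e)}\ln\log n$ and the second for all larger $k$. Since $\frac{2}{\ln(2e)}<2$, Theorem~\ref{thm:main} contains that statement. (For $n\le2$, the quantity $\log\log n$ is zero or undefined.) We obtain the second item from the stronger bound
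\[
t=\Omega\left(\frac{\log\log n}{\log(2+k/\log\log n)}\right).
\]
For $k=(\log\log n)^2$, for instance, this is $\Omega(\log\log n/\log\log\log n)$ rather than a constant. We bound the treewidth directly and, unlike \cite{LMST26}, do not exhibit a clique minor.

\paragraph{Proof overview.}
Orient the edges along an elimination order. Any two vertices can then reach a common \emph{hub} lying between them, in at most $k$ steps in total. On the other hand, a vertex reaches at most $\binom{t+r}{r}$ hubs in $r$ steps. Let each hub flip a coin to choose between its left side and its right side. Two vertices cannot both be chosen by all of their hubs, so these events are disjoint, and one of them has probability at most $1/n$. With fair coins this gives $\log n\le2\binom{t+k}{k}$, which already answers the question of \cite{FL22}. To get the exponent $2/k$, we bias each coin in favor of vertices that need more than $k/2$ steps to reach the hub. Such hubs then cost almost nothing, and in effect only radius $\lfloor k/2\rfloor$ counts.

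\paragraph{Sources of the ideas.}
The three lemmas below have well-known ancestors. Lemma~\ref{lem:hub} is the observation behind hub labels and contraction hierarchies \cite{CHKZ03,GSSD08}. Lemma~\ref{lem:count} is the bound of Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos \cite[Theorem~4.2]{GKRSS18} on weak coloring numbers; see also \cite{PS21}. We use their vertex order, and replace their induction by a short encoding. Lemma~\ref{lem:coins} adapts the disjoint-events proof of Hansel's lemma on covering a clique by bicliques \cite{Han64,KS67}, whose version with biased coins is due to Tuza \cite{Tuz87}. What we add is the application of these ideas to shortcuttings, with a bias that depends on the number of steps. None of the cited results is used as a black box.

\section{Preliminaries}\label{sec:prelim}

Fix $G,n,k,t$ as in Theorem~\ref{thm:main}. Since $G$ is connected, $t\ge1$.

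\paragraph{Paths.}
Name the vertices $1,\dots,n$ in their order along the underlying path. A path of $G$ from $u$ to $v\ge u$ attains the distance between its ends exactly when it is increasing. The hypothesis on $G$ therefore says that all $u\le v$ are joined by an increasing path with at most $k$ edges. Adding edges to $G$ preserves this property.

\paragraph{Treewidth.}
A tree decomposition of $G$ is a tree whose nodes carry vertex sets, called bags. The two ends of each edge must share a bag, and the bags containing any given vertex must form a nonempty subtree. Treewidth $t$ means that there is a decomposition whose bags have size at most $t+1$. Fix one, root it, and add edges to $G$ so that every bag is a clique.

\paragraph{Elimination order.}
Let $X_v$ be the bag closest to the root that contains $v$. Give the vertices distinct \emph{ranks} $1,2,\dots$ in nondecreasing order of the depth of $X_v$. Let $N(v)$ be the set of neighbors of $v$ that have lower rank than $v$.

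\begin{observation}\label{obs:clique}
Each $N(v)$ is a clique with at most $t$ vertices.
\end{observation}
\begin{proof}
Let $w\in N(v)$, and let $X$ be a bag containing $v$ and $w$. Both $X_v$ and $X_w$ lie on the path from $X$ to the root, and $X_w$ is no deeper than $X_v$. So $X_v$ lies between $X$ and $X_w$, and hence contains $w$. Thus $N(v)\subseteq X_v\setminus\{v\}$.
\end{proof}

We draw an arc $v\to w$ whenever $w\in N(v)$. Let $d(v,w)$ be the least number of arcs on a directed path from $v$ to $w$, or $\infty$ if there is no such path. In particular, $d(v,v)=0$.

\paragraph{Binomial coefficients.}
Write $B_r=\binom{t+r}{r}$, so that $B_r\ge2$ for $r\ge1$. For $x>0$, the number $B_rx^r$ is one term in the expansion of $(1+x)^{t+r}$. Hence
\begin{equation}\label{eq:binom}
B_r\le(1+x)^t(1+1/x)^r .
\end{equation}
Taking $x=1$ and $x=r/t$ gives the familiar bounds $B_r\le2^{t+r}$ and $B_r\le(e(1+t/r))^r$ for $r\ge1$.

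\section{The treewidth lower bound}\label{sec:lb}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:hubs} contains all of the combinatorics. Sections~\ref{sec:all} and~\ref{sec:small} each substitute one choice of probabilities into Lemma~\ref{lem:coins}.

\twLB*

\subsection{Hubs}\label{sec:hubs}

\begin{lemma}\label{lem:hub}
For all vertices $u\le v$ there is a vertex $w$ with $u\le w\le v$ and $d(u,w)+d(v,w)\le k$.
\end{lemma}
\begin{proof}
Take an increasing path from $u$ to $v$ with the fewest edges; it has at most $k$ of them. No inner vertex has higher rank than both of its neighbors on the path. Indeed, those neighbors would be adjacent by Observation~\ref{obs:clique}, and the vertex could be skipped. So the ranks along the path first fall and then rise. Let $w$ be the vertex of lowest rank on it.
\end{proof}

\begin{lemma}\label{lem:count}
For every vertex $v$ and integer $r\ge0$, at most $B_r$ vertices $w$ satisfy $d(v,w)\le r$.
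\end{lemma}
\begin{proof}
Given such a $w$, choose a directed path $v=x_0\to\dots\to x_s=w$ with $s\le r$ whose sum of ranks is smallest. For $0\le i<s$, let
\[
A_i=\{y\in N(x_i):\rank(y)<\rank(x_{i+1})\}.
\]
We claim that $A_i\subseteq A_{i+1}$ for $i\le s-2$. Let $y\in A_i$. Since $N(x_i)$ is a clique, $y\in N(x_{i+1})$. Suppose that $y\notin A_{i+1}$. Since $N(x_{i+1})$ is a clique, either $y=x_{i+2}$ or $y\to x_{i+2}$. We may then delete $x_{i+1}$ from the path or replace it by $y$, respectively. Both changes lower the sum of ranks, a contradiction.

Thus $0\le|A_0|\le\dots\le|A_{s-1}|\le t-1$. These numbers determine $w$, because $x_{i+1}$ is the $(|A_i|+1)$-th lowest-ranked vertex of $N(x_i)$. Appending $r-s$ copies of $t$, we have encoded $w$ injectively by a nondecreasing sequence of length $r$ over $\{0,\dots,t\}$. There are $\binom{t+r}{r}$ such sequences.
\end{proof}

\begin{lemma}\label{lem:coins}
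Let $p_0,\dots,p_k\in(0,1)$ satisfy $p_i+p_j\le1$ whenever $i+j\le k$, and let
\[
q=\min_{v}\prod_{w:\,d(v,w)\le k}p_{d(v,w)} .
\]
Then $\log n\le2\log(1/q)$.
\end{lemma}
\begin{proof}
For each vertex $w$, draw $\theta_w\in[0,1]$ uniformly and independently. For $v=1,\dots,n$, let $E_v$ be the event that both of the following hold, where (b) is omitted for $v=1$:
\begin{itemize}
\item[(a)] $\theta_w<p_{d(v,w)}$ for every $w\ge v$ with $d(v,w)\le k$;
\item[(b)] $1-\theta_w<p_{d(v-1,w)}$ for every $w\le v-1$ with $d(v-1,w)\le k$.
\end{itemize}
Conditions (a) and (b) involve disjoint sets of variables, and each has probability at least $q$. So $\Pr[E_v]\ge q^2$.

Now let $u<v$. Lemma~\ref{lem:hub}, applied to $u\le v-1$, gives a vertex $w$ with $u\le w\le v-1$ such that $i=d(u,w)$ and $j=d(v-1,w)$ satisfy $i+j\le k$. If $E_u$ and $E_v$ both occurred, we would have
\[
1=\theta_w+(1-\theta_w)<p_i+p_j\le1 .
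\]
Hence the $n$ events are pairwise disjoint, and $nq^2\le1$.
\end{proof}

\subsection{Arbitrary hop-diameter}\label{sec:all}

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
Take $p_i=1/2$ for all $i$. Lemma~\ref{lem:count} gives $q\ge2^{-B_k}$, so $\log n\le2B_k\le B_k^2$ by Lemma~\ref{lem:coins}. Put $\lambda=\ln\log n>0$ and apply \eqref{eq:binom} with $x=4k/\lambda$:
\[
\lambda\le2\ln B_k\le2t\ln(1+x)+2k/x=2t\ln(1+x)+\lambda/2 .
\]
Therefore
\begin{equation}\label{eq:all}
t\ \ge\ \frac{\lambda}{4\ln(1+4k/\lambda)}\ \ge\ \frac{\lambda^2}{16k}.
\end{equation}
This proves the second item, together with the stronger bound stated in the introduction.
\end{proof}

\subsection{Hop-diameter \texorpdfstring{$k\le2\ln\log n$}{at most 2 ln log n}}\label{sec:small}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:main}]
Let $h=\lfloor k/2\rfloor\ge k/3$ and $z=e(1+t/h)$. Since $k\le2\lambda$, inequality \eqref{eq:all} gives $k\le64t$. Hence $t+h\le33t$ and $z\le99et/k$, that is, $t=\Omega(kz)$. It remains to bound $z$ from below. Take
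\[
p_i=\begin{cases}
1/B_k&\text{if }i<k/2,\\
1/2&\text{if }i=k/2,\\
1-1/B_k&\text{if }i>k/2.
\end{cases}
\]
This sequence is nondecreasing and $p_i+p_{k-i}=1$, so Lemma~\ref{lem:coins} applies. We count the factors of each kind in $q$ using Lemma~\ref{lem:count}. Those of the third kind multiply to at least $(1-1/B_k)^{B_k}\ge1/4$.

\medskip\noindent\textbf{Case 1: $k=2h$.}
There are at most $B_{h-1}$ factors of the first kind and at most $B_h$ of the second, so
\[
\log n\le2\,(B_{h-1}\log B_k+B_h+2).
\]
We have $\log B_k\le t+k\le2(t+h)$ and $(t+h)B_{h-1}=hB_h$. Using also $2\le B_h\le z^h$, we get
\[
\log n\le(4h+4)B_h\le8hz^h\le(8z)^h .
\]
Thus $z\ge\frac18\log^{2/k}n$.

\medskip\noindent\textbf{Case 2: $k=2h+1$.}
There are at most $B_h$ factors of the first kind and none of the second. Let $y=z^h\ge e$. Then $B_h\le y$ and $B_k\le(e(1+t/k))^k\le z^k\le y^3$, so
\[
\log n\le2\,(B_h\log B_k+2)\le6y\log y+4\le8y\log y .
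\]
If $y\le\log n$, this gives $y\ge\frac{\log n}{8\log\log n}$. If $y>\log n$, the same bound is immediate, because $\log\log n\ge\lambda\ge k/2>1$. Thus $z=y^{1/h}\ge\frac18\bigl(\frac{\log n}{\log\log n}\bigr)^{2/(k-1)}$.

\medskip\noindent In both cases, $t=\Omega(kz)$ is the claimed bound.
\end{proof}

\begin{remark}
The proof also allows $G$ to have additional vertices at other points of the real line, with increasing $k$-hop paths required only between $1,\dots,n$. In Lemmas~\ref{lem:hub} and~\ref{lem:coins}, let $u$ and $v$ range over $1,\dots,n$ and let $w$ range over all vertices. Nothing else changes.
\end{remark}

\end{document}
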